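\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\begin{document}
\thispagestyle{empty}

{\Large
\begin{center}
On the NS-NS Gauge Invariance and General Covariance\\
of the Chern-Simons Action for $N$ D-Branes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}
\vspace*{.5in}

\begin{center}
\textbf{Abstract}
\end{center}
\begin{quotation}
\noindent The symmetrized-trace Chern-Simons action for $N$ D-branes is known to be invariant under RR gauge transformations. We show that, for $N\geq2$ and three or more transverse directions, it is not invariant under $B\rightarrow B+d\Sigma$, however the world-volume fields transform. We then construct a single-trace completion that is invariant, to all orders in commutators, under RR and NS-NS gauge transformations and under all infinitesimal spacetime diffeomorphisms, including those that mix the directions parallel and transverse to the branes.
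\end{quotation}
\newpage

\section{Introduction}

The coupling of $N$ coincident D-branes to the RR fields was obtained in~\cite{myers,tvr} from T-duality and matrix theory. Ciocarlie~\cite{ciocarlie} proved that it is invariant under RR gauge transformations; the related conservation laws of matrix theory were established in~\cite{vr,oo}. The action of a single brane has two more local symmetries, NS-NS gauge transformations and spacetime diffeomorphisms. Here we show that the non-abelian action has neither of them, and we correct it so that it has both.

NS-NS invariance was tested at low orders in the scalars in~\cite{alexandrov,ferrari}. The authors of~\cite{aij} deduced a transformation rule for the scalars from T-duality and argued that the action is exactly invariant under it. In~\cite{hlw} all three symmetries were established in the approximation in which commutators are replaced by Poisson brackets. Beyond this approximation, the action of diffeomorphisms on the matrices must involve the metric~\cite{dbs}. Invariant D0-brane actions were constructed in~\cite{bflv} for spatial diffeomorphisms and in~\cite{bklv} for Lorentz boosts, assuming that a consistent transformation rule exists. Such a rule was found through fourth order in the matrices in the first case, and through second order in commutators in the second.

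We consider $D_{p-1}$ branes in the static gauge, with parallel coordinates $\sigma^a$, $a=0,\ldots,p-1$, and transverse coordinates $y^i$. A factor $\lambda=2\pi\alpha'$ is absorbed into the $N\times N$ scalars $X^i$ and into the gauge field $A$. With graded commutators understood, we define
\begin{equation}
\{P,Q\}=\frac{i}{\lambda}[P,Q],\qquad D=d+\{A,\cdot\},\qquad F=dA+\tfrac12\{A,A\}.
\end{equation}
If $\cC=\sum_nC^{(n)}e^B$ and $\iota_i$ is the contraction with $\partial_i=\partial/\partial y^i$, the action of~\cite{myers} is
\begin{equation}\label{myers}
S_{CS}=\mu\int\Tr\,\exp\left(X^i\partial_i+DX^i\iota_i+\tfrac12\{X^i,X^j\}\iota_i\iota_j+F\right)\cC\,\Big|_{y=dy=0}.
\end{equation}
The first three terms in the exponent generate the non-abelian Taylor expansion, the covariant pullback and the dielectric couplings. Expanding the exponential produces the symmetrized trace.

Using $PQ-QP=-i\lambda\{P,Q\}$, any polynomial in the fields can be written as a sum of symmetrized products in which each nested bracket is one entry. By $O(\lambda^n)$ we mean the explicit power of $\lambda$ that remains. Thus (\ref{myers}) is of order $\lambda^0$, and setting $\lambda=0$ is the Poisson bracket approximation.

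The counterexample to the invariance of (\ref{myers}) is given in equation (\ref{fail}). Our main result is a single-trace action $S$, for every $p$ and every finite $N$, with the following properties.

\medskip
(i) It is invariant under $\cC\rightarrow\cC+d\Lambda$.

(ii) It is invariant under $\delta G=-\mathcal L_vG$, $\delta C=-\mathcal L_vC$, $\delta B=-\mathcal L_vB+d\Sigma$, where $G$ is the metric and $v^\mu$, $\Sigma_\mu$ are arbitrary, together with
\begin{equation}\label{rule}
\begin{split}
\delta X^i&=v^i-v^aD_aX^i+\Sigma_j\{X^j,X^i\}+O(\lambda^2),\\
\delta A_a&=-v^bF_{ba}-\Sigma_a-\Sigma_jD_aX^j+O(\lambda^2).
\end{split}
\end{equation}
Here $v$ and $\Sigma$ are Taylor expanded in $X$ and the products are symmetrized. The corrections are determined to all orders and do not involve the RR fields. The transformations close up to $U(N)$ gauge transformations.

(iii) The difference $S-S_{CS}$ is $O(\lambda^2)$, vanishes for diagonal matrices, and contains the RR fields only through $d\cC$.

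(iv) The point $y=0$ plays no special role: for a constant transverse translation the rule is exactly $\delta X^i=v^i$.
\medskip

Property (iv) excludes the trivial solution of fixing the gauge of the background around a chosen point. Like (\ref{myers}), the action and the rule are formal power series, with finitely many local terms at each order. The action is given in equation (\ref{action}), with fields determined by the recursion (\ref{rec}). We first treat the gauge transformations alone, where no metric is needed and the lowest correction can be displayed, equation (\ref{corr}). Diffeomorphisms are included in section 5.

\section{Failure of NS-NS gauge invariance}

Let $N\geq2$, assume that there are at least three transverse directions, and label three of them $1,2,3$. Take $B=0$ and
\begin{equation}
C=c(y^3)\,d^p\sigma,\qquad c(x)=\tfrac13x^3-r^2x,\qquad r\neq0 .
\end{equation}
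Then $S_{CS}=\mu\int d^p\sigma\,\Tr\,c(X^3)$ for all $X$ and $A$. This is stationary whenever $(X^3)^2=r^2$. We choose
\begin{equation}\label{config}
X^i=r\tau^i\oplus r\delta^i_3\,I_{N-2},\qquad i=1,2,3,
\end{equation}
where $\tau^i$ are the Pauli matrices, and set $A$ and the other scalars to zero. At this point no variation of the world-volume fields changes the action to first order.

Now let $\Sigma=\beta(\sigma)y^1dy^2$, with $\beta$ of compact support. Since $d\beta\wedge d^p\sigma=0$, we have $\delta\cC=\beta\,dy^1\wedge dy^2\wedge C$. Using $\{X^2,X^1\}=(2r^2/\lambda)\tau^3\oplus0$ and $c(X^3)=-\frac23r^2X^3$,
\begin{equation}\label{fail}
\delta S_{CS}=\mu\int d^p\sigma\,\beta\,\Tr\left(\{X^2,X^1\}\,c(X^3)\right)=-\frac{8\mu r^5}{3\lambda}\int d^p\sigma\,\beta .
\end{equation}
Hence no choice of $\delta X$ and $\delta A$ makes (\ref{myers}) invariant. If the rule is independent of the RR fields, adding the Born-Infeld term does not help, because the terms linear in $C$ must then be invariant by themselves. The same configuration shows that (\ref{myers}) is not covariant. For $v=\beta(\sigma)(y^1)^2\partial_3$, the symmetrized product of $\tau^1,\tau^1,\tau^3,\tau^3$ is $\frac13$, and $\delta S_{CS}=\frac43\mu r^4\int d^p\sigma\,\beta$.

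Equation (\ref{fail}) disagrees with the conclusion of~\cite{aij} and with the fifth-order check reported in~\cite{alexandrov}. When a symmetrized trace is varied, $\delta X$ is one entry of it. The manipulations of~\cite{aij} treat the factors of $\delta X$ as separate entries, which is correct only at order $\lambda^0$.

\section{A closed current}

We will write the action as an integral over a space $\cM$ with coordinates $(\sigma^a,z^J)$. To each $z^J$ corresponds a matrix $Z^J$, and we set $\eps^J=Z^J-z^J$. In section 4, $\cM$ is spacetime, with $z^J=y^i$ and $Z^J=X^i$. In section 5 there are extra coordinates, with $z^J=(y^i,q^i_a)$ and $Z^J=(X^i,D_aX^i)$. This section applies to both cases.

By \emph{letters} we mean the $\eps^J$, those $D_{(a_1}\ldots D_{a_n)}X^i$ that are not among the $Z^J$, and the independent components of $D_{(a_1}\ldots D_{a_{n-1}}F_{a_n)b}$. In the Fock-Schwinger gauge around a point these are, up to shifts and numerical factors, the Taylor coefficients of $X$ and $A$. They therefore obey no relation valid for all $N$, and every covariant derivative of $X$ or $F$ is expressed through them and their brackets. We treat the letters as free generators, so that all formulas hold for every $N$.

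Let $R$ be the algebra of formal series in the letters and their nested brackets. The coefficients are polynomials in $\lambda$ and in $B(\sigma,y)$ and its derivatives. In section 5 they may also be polynomials in the derivatives of $G(\sigma,y)$ and smooth functions of $G$ and $q$. The \emph{degree} of a term is the number of letters, plus the number of factors $\partial^nB$ $(n\geq0)$ and $\partial^nG$ $(n\geq1)$. A series has finitely many terms of each degree.

A \emph{pair} consists of matrices $V^J$ and a connection $\cA$ on $\cM$,
\begin{equation}
V^J=\eps^J+U^J,\qquad\cA=A+\omega,
\end{equation}
where $U^J$ and the components of the one-form $\omega$ are elements of $R$ of degree at least two. Introduce even variables $k_J$ and odd variables $\psi_J$, the latter anticommuting with one-forms. Set $\mathbf d=d+ik_J\partial/\partial\psi_J$ and $\bA=\cA+\psi_JV^J$. Then $\mathbf d^2=0$, and the curvature $\bF=\mathbf d\bA+\frac12\{\bA,\bA\}$ is
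\begin{equation}
\bF=F_\cA+ik_JV^J+\left(dV^J+\{\cA,V^J\}\right)\psi_J+\tfrac12\{V^J,V^K\}\psi_J\psi_K,
\end{equation}
with $F_\cA$ the field strength of $\cA$. We define
\begin{equation}\label{action}
\cJ=\int_{k,\psi}\Tr\,e^{\bF},\qquad S=\mu\int_\cM\cC\wedge\cJ .
\end{equation}
The measure is normalized so that $\int_{k,\psi}e^{-ik\cdot z-dz\cdot\psi}$ is the delta function form of the locus $z=0$.

The idea of using a matrix field $V(y)$ and its delta function is taken from~\cite{bflv}. The form $\cJ$ is a matrix version of the Chern character and Thom forms of~\cite{quillen}. Superconnections were used to derive (\ref{myers}) from tachyon condensation in~\cite{tachyon}.

To define (\ref{action}) as a series, write $\eps=Z-z$, pull out $e^{-ik\cdot z}$ and expand the rest. Give $k$ degree $-1$. Consider a term in which the matrices and background fields carry degree $s$, with $l$ factors of $z$ from the $\eps$'s and $m$ factors of $k$. Its degree is $s+l-m$. It integrates to a multiple of $z^l\partial^m\delta(z)$, which vanishes unless $l\leq m$, so only terms of degree at most $s$ contribute. Apart from $ik\cdot\eps$, each term of $\bF$ either has positive degree, or has non-negative degree and contains a $\psi$ or a differential. Hence finitely many terms contribute for each $s$, and the manipulations below hold order by order. Only the Taylor series of the coefficients at $z=0$ enter.

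The current has the following properties.

\medskip
(a) It is invariant under $U(N)$ gauge transformations on $\cM$, and $d\cJ=0$. Indeed, the Bianchi identity $\mathbf d\bF+\{\bA,\bF\}=0$ gives $\mathbf d\,\Tr\,e^\bF=0$, and a $\psi$-derivative integrates to zero.

(b) Since $\delta\bF=\mathbf d\,\delta\bA+\{\bA,\delta\bA\}$, the same argument gives
\begin{equation}\label{var}
\delta\cJ=d\int_{k,\psi}\Tr\left(\delta\bA\,e^\bF\right).
\end{equation}

(c) Under $\cA\rightarrow\cA-\Sigma$, with $\Sigma$ an ordinary one-form, $\cJ\rightarrow e^{-d\Sigma}\cJ$.

(d) It is invariant under $\delta V^J=M^J{}_KV^K$, for ordinary functions $M^J{}_K$ on $\cM$. The integrand of (\ref{var}) is then $-i\psi_JM^J{}_K\,\partial_{k_K}\Tr\,e^\bF$, a total $k$-derivative.

(e) Suppose that $\cA=A$ and $V^J=\tilde Z^J-z^J$, where $\tilde Z^J$ is independent of $z$ and $\tilde Z^i=X^i$. Then $S=S_{CS}$. The integral over $q$, if present, sets the corresponding $k$ and $\psi$ to zero. In what remains, integration by parts against $e^{-ik\cdot y-dy\cdot\psi}$ turns $ik_i$, $DX^i\psi_i$ and $\psi_i\psi_j$ into $\partial_i$, $DX^i\iota_i$ and $\iota_i\iota_j$ acting on $\cC$.
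\medskip

By (a), property (i) holds for every pair. Together with (e), this recovers the invariance proved in~\cite{ciocarlie}. By (c), an NS-NS transformation is compensated by a shift of $\cA$, but the shifted pair is no longer of the form (e). We need a family of pairs, parametrized by $X$ and $A$, that the symmetries map to itself.

\section{Gauge invariance, fixed coordinates}

For $P\in R$, written as a sum of symmetrized products, let $\eps^J\circ P$ be obtained by inserting one more entry $\eps^J$ in each product. This is well defined by the Poincar\'e-Birkhoff-Witt theorem, and the operators $\eps^J\circ$ commute. Let $T_J$ be the derivation that shifts $\eps^J$ by the unit matrix. It annihilates brackets, so
\begin{equation}\label{weyl}
T_K(\eps^J\circ P)=\delta^J_KP+\eps^J\circ T_KP .
\end{equation}
The operator $E=\eps^J\circ T_J$ counts the $\eps$'s outside brackets. Thus $R=R_0\oplus R_+$, where $R_0=\ker E$, $R_+=\sum_J\eps^J\circ R$, and $E$ is invertible on $R_+$.

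On $R$, $\partial/\partial z^J$ is $-T_J$ plus the derivative of the coefficients. The lowest-degree part of a $z$-independent element therefore lies in $R_0$. Conversely, a homogeneous $g\in R_0$ is the lowest-degree part of its non-abelian Taylor series,
\begin{equation}\label{taylor}
\sum_n\frac1{n!}\,\eps^{J_1}\circ\cdots\circ\eps^{J_n}\circ\frac{\partial^ng}{\partial z^{J_1}\ldots\partial z^{J_n}},
\end{equation}
which is $z$-independent by (\ref{weyl}).

We refer components to the frame $e_a=\partial_a$, $e_J=\partial/\partial z^J$, and put $\nabla=d+\{\cA,\cdot\}$ and $\cF=F_\cA+B$. The \emph{covariant letters} of a pair are
\begin{equation}\label{letters}
\nabla_{(a_1}\ldots\nabla_{a_n)}V^i\quad(n\geq0),\qquad\nabla_{(a_1}\ldots\nabla_{a_{n-1}}\cF_{a_n)b}\quad(n\geq1).
\end{equation}
Two facts are evident here. We state them separately because the general arguments of this section use nothing else about the frame.

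\medskip
(A) We have $d\sigma^b(e_a)=\delta^b_a$. Along $e_a$, the derivatives $D$ and $\nabla$ do not lower the degree. Along $e_J$, they equal $-T_J$ plus terms that do not lower it.

(B) Each covariant letter equals the corresponding letter, plus a degree-one multiple of the unit matrix, plus terms of higher degree. For $V^J$ the multiple of the unit matrix is absent.
\medskip

By (B), replacing letters by covariant letters defines an automorphism $\rho$ of $R$. Its degree-preserving part $\rho_0$ shifts only letters other than $\eps^J$, so it commutes with $T_J$ and $\eps^J\circ$. We define
\begin{equation}
V^J*P=\rho\left(\eps^J\circ\rho^{-1}P\right),\qquad I=\rho(R_+).
\end{equation}
That is, $*$ symmetrizes with respect to the covariant letters. The lowest-degree parts of the elements of $I$ span $R_+$. Using (\ref{taylor}) degree by degree, we obtain
\begin{equation}\label{split}
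R=(z\mbox{-independent elements})\oplus I .
\end{equation}

\subsection*{\normalsize Choice of the pair}

We impose two sets of conditions:
\begin{gather}
V^J*(\nabla_JV^i+\delta^i_J)=0,\qquad V^J*\cF_{Ja}=0,\qquad V^J*\cF_{JK}=0,\label{N}\\
U^i\in I,\qquad\omega_a\in I,\qquad V^J*\omega_J=0.\label{G}
\end{gather}
For one brane, (\ref{N}) says that $V$ points from $y$ to the brane and that $\iota_V\cF=0$. The conditions (\ref{G}) identify $X$ and $A$ as the position and gauge field of the brane, and fix the gauge away from it.

These conditions have exactly one solution. It is found by a recursion of the type introduced by Fedosov~\cite{fedosov} and applied to free algebras in~\cite{pt}. Take $u^i=\rho^{-1}U^i$ and the components $w=\rho^{-1}\omega$ as unknowns. By (A), the covariant letters through degree $n-1$ involve $U$ and $\omega$ only through degree $n-1$. Since $u$ starts at degree two, the degree $n$ parts obey $U_{(n)}=\rho_0u_{(n)}+\ldots$, where the dots depend only on lower degrees, and similarly for $\omega$. So the change of unknowns is invertible. The left-hand sides below have no degree zero part, and by (A) their degree $n-1$ parts, for $n\geq2$, are
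\begin{equation}\label{Y}
\begin{split}
\left[\rho^{-1}(\nabla_JV^i+\delta^i_J)\right]_{(n-1)}&=-T_Ju^i_{(n)}+Y^i_J,\\
\left[\rho^{-1}\cF_{Ja}\right]_{(n-1)}&=-T_Jw_{a(n)}+Y_{Ja},\\
\left[\rho^{-1}\cF_{JK}\right]_{(n-1)}&=-T_Jw_{K(n)}+T_Kw_{J(n)}+Y_{JK}.
\end{split}
\end{equation}
The $Y$'s depend only on unknowns of degree less than $n$, and $Y_{JK}=-Y_{KJ}$. The conditions (\ref{G}) read $u^i,w_a\in R_+$ and $\eps^J\circ w_J=0$. By (\ref{weyl}), the last one implies $\eps^J\circ T_Kw_J=-w_K$. Then (\ref{N}) forces
\begin{equation}\label{rec}
\begin{gathered}
u^i_{(n)}=E^{-1}\left(\eps^J\circ Y^i_J\right),\qquad w_{a(n)}=E^{-1}\left(\eps^J\circ Y_{Ja}\right),\\
w_{K(n)}=(E+1)^{-1}\left(\eps^J\circ Y_{JK}\right).
\end{gathered}
\end{equation}
Conversely, these expressions lie in $R_+$, and $\eps^K\circ w_{K(n)}=E^{-1}(\eps^K\circ\eps^J\circ Y_{JK})=0$. They therefore solve both (\ref{N}) and (\ref{G}). Note that all the components of $\omega$ lie in $I$. From now on, $S$ denotes (\ref{action}) evaluated on this solution.

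\subsection*{\normalsize NS-NS transformations}

Let $\delta B=d\Sigma$. We work to first order in $\Sigma$, so we may admit coefficients linear in $\Sigma$ and its derivatives and assign these degree two. Then $(V,\cA-\Sigma)$ is again a pair. It obeys (\ref{N}) in the new background, since $\nabla$ and $\cF$ are unchanged. In general it violates (\ref{G}).

Two further infinitesimal operations preserve (\ref{N}). One is a $U(N)$ gauge transformation with parameter $\chi\in R$. The other is a substitution $X\rightarrow X+f$, $A\rightarrow A+\alpha$ in the pair, with $f^i,\alpha_a\in R$ independent of $z$; let $\Delta$ be the derivation of $R$ that it induces. In either case the covariant letters, $\nabla_JV^i$ and $\cF$ all change by the same derivation, $\{\cdot,\chi\}$ or $\Delta$, which does not act on the coefficients. Hence $\rho^{-1}\nabla_JV^i$ and $\rho^{-1}\cF$ do not change.

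There is a unique choice of $f$, $\alpha$ and $\chi\in I$ that restores (\ref{G}). Suppose that (\ref{G}) holds below degree $n$. On $z$-independent elements $D_a$ is the derivative along $e_a$. By (A), if $f$ and $\alpha$ start at degree $n$, then $\Delta$ raises the degree by at least $n-1$. So $u^i$ and $w_a$ first change at degree $n$, by $\rho_0^{-1}f^i_{(n)}$ and $\rho_0^{-1}\alpha_{a(n)}$. These are arbitrary elements of $R_0$, and they are fixed by the first two conditions in (\ref{G}). A gauge transformation starting at degree $n+1$ changes only $w_J$ at degree $n$, and it shifts $\eps^J\circ w_{J(n)}$ by $-E\rho_0^{-1}\chi_{(n+1)}$. The third condition then fixes $\chi_{(n+1)}\in R_+$, which completes the induction.

The resulting pair obeys (\ref{N}) and (\ref{G}), so it is the solution belonging to the new background. Call the required substitution $(-f,-\alpha)$. We have shown that under the combined variation $\delta B=d\Sigma$, $\delta X=f$, $\delta A=\alpha$, the solution changes by
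\begin{equation}\label{key}
\delta V^J=\{V^J,\chi\},\qquad\delta\cA=-\Sigma+d\chi+\{\cA,\chi\}.
\end{equation}
By (a) and (c), $\delta\cJ=-d\Sigma\wedge\cJ$. This cancels $\delta\cC=\cC\wedge d\Sigma$, and $S$ is invariant to all orders.

\subsection*{\normalsize Comparison with the symmetrized trace}

Consider the map that reverses the order of products, fixes the letters and their nested brackets, and sends $\lambda\rightarrow-\lambda$. It preserves $\{\cdot,\cdot\}$, and it takes solutions of (\ref{N}), (\ref{G}) to solutions. By uniqueness $V$, $\cA$, $f$ and $\alpha$ are invariant under it. Written in symmetrized products, they are therefore even in $\lambda$. The same argument with Hermitian conjugation shows that they are Hermitian.

Applying (\ref{split}) to $U^J$, we find $z$-independent $\tilde Z^J$, equal to $Z^J$ up to terms of degree two or more, such that $\tilde\eps^J=\tilde Z^J-z^J\in I$. By (\ref{G}), $\tilde Z^i=X^i$. Consider the pairs
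\begin{equation}
V_t^J=tV^J+(1-t)\tilde\eps^J,\qquad\cA_t=A+t\omega .
\end{equation}
From (b) and (e),
\begin{equation}\label{diff}
S-S_{CS}=(-1)^{p+1}\mu\int_\cM d\cC\wedge\cK,\qquad
\cK=\int_0^1dt\int_{k,\psi}\Tr\left(\dot\bA_t\,e^{\bF_t}\right).
\end{equation}
The integrand is the trace of $\frac12(\dot\bA_te^{\bF_t}+e^{\bF_t}\dot\bA_t)$, which is even in $\lambda$.

At $\lambda=0$ the algebra is commutative and $I$ is the ideal generated by the $V^J$. We can then write $\tilde\eps^J-V^J=m^J{}_KV^K$, with $m$ of positive degree. The matrix $1+(1-t)m$ is invertible, so the $V_t^J$ generate $I$ for every $t$. All the components of $\dot\bA_t=\omega+\psi_J(V^J-\tilde\eps^J)$ lie in $I$. Hence $\dot\bA_t=\eta_JV_t^J$ with $\eta_J$ independent of $k$, and
\begin{equation}
\dot\bA_t\,e^{\bF_t}=-i\frac{\partial}{\partial k_J}\left(\eta_Je^{\bF_t}\right)\qquad\mbox{at }\lambda=0 .
\end{equation}
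This integrates to zero, so $\cK=O(\lambda^2)$. For diagonal matrices all products commute, and the same argument gives $\cK=0$. This proves (iii).

Next we find $f$ and $\alpha$ at $\lambda=0$. Let $\Xi=\{\cdot,\chi\}-\Delta$. By (\ref{key}), varying the background alone changes $V^J$ by $\Xi V^J$, and $\omega$ by $\Xi\omega-\Sigma+D\chi-\alpha$. Since $\Xi$ is a derivation, $I$ becomes $(1+\Xi)I$. Both $\eps^i$ and $\omega$ lie in the ideal before and after the variation. Writing $\equiv$ for equality modulo $I$, we conclude that
\begin{equation}\label{cong}
\Xi\eps^i\equiv0,\qquad-\Sigma+D\chi-\alpha\equiv0 .
\end{equation}
Put $\chi=\chi_J\tilde\eps^J$, so that $D\chi\equiv\chi_J(D\tilde Z^J-dz^J)$. The $dz$ components of the second equation give $\chi_J\equiv-\Sigma(\partial/\partial z^J)$, which vanishes for $z^J=q^i_a$. The remaining equations become
\begin{equation}
f^i\equiv\Sigma_j\{X^j,X^i\},\qquad\alpha_a\equiv-\Sigma_a-\Sigma_jD_aX^j .
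\end{equation}
Since $y^i\equiv X^i$, we may replace $\Sigma(\sigma,y)$ by its Taylor series in $X$. Both sides are then $z$-independent, and so they are equal by (\ref{split}). This is (\ref{rule}) for $v=0$, and at this order it is the rule of~\cite{aij}.

\subsection*{\normalsize The first correction}

For $B=0$ the solution is $V^i=\eps^i$, $\cA=A$, so the action of this section is then exactly (\ref{myers}). Turn on a small constant $B_{ij}$, using $\Sigma=\frac12B_{ij}y^idy^j$. The parameters are
\begin{equation}
\chi=-\Sigma_j\eps^j,\qquad f^k=\tfrac12B_{ij}X^i\circ\{X^j,X^k\},\qquad\alpha=-\tfrac12B_{ij}X^i\circ DX^j,
\end{equation}
since they give $U^k=-\frac12B_{ij}\eps^i\circ\{X^j,X^k\}$ and $\omega=\frac12B_{ij}\eps^i\circ(DX^j+dy^j)$, which obey (\ref{G}). To first order in $B$, $S$ is therefore the $B=0$ action evaluated at $X-f$, $A-\alpha$.

Take $C=e^{\kappa\cdot y}d^p\sigma$, and use a basis in which $\kappa\cdot X$ is diagonal with eigenvalues $x_m$. The term linear in $B$ is
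\[
S-S_{CS}=\frac{i\mu B_{ij}}{2\lambda}\int d^p\sigma\sum_{m,n}X^i_{mn}X^j_{nm}
\left[e^{x_m}-e^{x_n}-\tfrac12(x_m-x_n)(e^{x_m}+e^{x_n})\right].
\]
The square bracket starts with $-\frac1{12}(x_m-x_n)^3$. For a general $C=c(y)\,d^p\sigma$ this gives
\begin{equation}\label{corr}
S-S_{CS}=\frac{\mu\lambda^2}{24}\int d^p\sigma\,B_{ij}\,\partial_k\partial_l\partial_mc(0)\,
\Tr\left(\{X^k,\{X^l,\{X^m,X^i\}\}\}X^j\right)+O(X^6).
\end{equation}
On the configuration (\ref{config}), with $B_{12}=\beta$, the right-hand side has density $8\mu\beta r^5/3\lambda$. It cancels (\ref{fail}), as it should.

\section{General covariance}

A general diffeomorphism changes the splitting into parallel and transverse directions. We avoid choosing a splitting by taking $\cM$ to be the bundle of non-degenerate $p$-planes $\Pi$ tangent to spacetime. In the coordinates $(\sigma,y,q)$, the plane is spanned by $t_a=\partial_a+q^i_a\partial_i$. The forms $\cC$, $B$ and $\Sigma$ are pulled back to $\cM$.

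Let $\nu$ be the quotient of the spacetime tangent space by $\Pi$, with basis the classes of the $\partial_i$. The tangent space to the fibre of $\cM$ is $\mathrm{Hom}(\Pi,\nu)$, with basis $\partial/\partial q^i_a$. The metric identifies $\nu$ with $\Pi^\perp$, spanned by vectors $n_i=\partial_i+h^a_it_a$, where $h^a_i$ is a function of $G$ and $q$. Parallel transport of planes lifts a spacetime vector $\xi$ to
\begin{equation}\label{lift}
\xi+\gamma^j_b(\xi)\frac{\partial}{\partial q^j_b},\qquad
\gamma^j_b(\xi)=-\left(\Gamma^j_{\mu\rho}-q^j_c\Gamma^c_{\mu\rho}\right)\xi^\mu t_b^\rho .
\end{equation}
We take $e_a$ to be the lift of $t_a$, and the $e_J$ to be the lifts of the $n_i$ together with the $\partial/\partial q^i_a$. This frame expresses a decomposition $T\cM=\Pi\oplus\nu\oplus\mathrm{Hom}(\Pi,\nu)$ that depends only on the metric.

We regard $V^i$ as a section of $\nu$, and include in $\nabla$ the Levi-Civita connection projected on $\Pi$ and $\Pi^\perp$. The remaining components of $V^J$ are defined by
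\begin{equation}\label{Va}
V^i_a=\nabla_aV^i .
\end{equation}
The unknowns are thus $U^i$ and $\omega$, as before. Gauge transformations and substitutions preserve (\ref{Va}).

To check (A), note that the derivative $D$ along $t_a$ takes $\eps^i$ to $D_aX^i-q^i_a=\eps^i_a$. It takes every other letter to a combination of letters and brackets, so it does not lower the degree. Neither does $\gamma\,\partial/\partial q$, because $\gamma$ has degree one. The only part of $e_J$ that lowers the degree is therefore the term $-T_J$ in $\partial/\partial z^J$. The connection terms never lower it.

To check (B), note that the connection coefficients along $e_a$ are linear in $\Gamma$ and raise the degree. At degree one we then have
\begin{equation}
\nabla_aV^i=\eps^i_a,\qquad\nabla_a\nabla_bV^i=D_{(a}D_{b)}X^i-\gamma^i_b(t_a),\qquad\cF_{ab}=F_{ab}+B(t_a,t_b).
\end{equation}
Further symmetrized derivatives give the higher letters plus multiples of the unit matrix.

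The arguments of section 4 leading to (\ref{rec}), (\ref{key}), (\ref{diff}) and (\ref{cong}) now apply without change. They define an action $S$, depending on $G$ as well, that is RR and NS-NS invariant and satisfies (iii).

It remains to treat diffeomorphisms. A spacetime vector field $v$ moves planes, so it lifts to $\cM$ and acts on $\Pi$ and $\nu$. We give it degree two and transform the pair by
\begin{equation}\label{geom}
\delta_vV^J=-\iota_vDV^J+M^J{}_KV^K,\qquad\delta_v\cA=-\iota_vF-(\iota_vD+D\iota_v)\omega,
\end{equation}
where the ordinary functions $M^J{}_K$ describe the action on the frames. This is minus the Lie derivative, combined with the gauge transformation with parameter $\iota_vA$. Since $\cJ$ is built with the exterior derivative only, (a) and (d) give $\delta_v\cJ=-\mathcal L_v\cJ$.

The transformed pair obeys (\ref{Va}) and (\ref{N}) in the transformed background. Indeed, $\nabla$ and the decomposition of $T\cM$ are constructed covariantly from the metric, so the covariant letters, $\nabla V$ and $\cF$ transform as tensors. By the Leibniz rule, so do the coefficients in the expansions of $\nabla V$ and $\cF$ in covariant letters. The conditions (\ref{N}) are linear conditions on these coefficients, invariant under $GL(\Pi)\times GL(\nu)$, because symmetrization commutes with linear changes of the letters. They are therefore preserved.

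We restore (\ref{G}) as in section 4. This determines $\delta X=f$ and $\delta A=\alpha$, and (\ref{key}) holds with the terms (\ref{geom}) added on the right. Thus
\begin{equation}
\delta S=-\mu\int_\cM\mathcal L_v(\cC\wedge\cJ)=0,
\end{equation}
up to a total derivative on the world-volume.

At $\lambda=0$, the derivation in (\ref{cong}) becomes $\Xi=-\iota_vD+\{\cdot,\chi\}-\Delta$, and the second equation acquires the term $-\iota_vF$. The frame rotations contribute only elements of $I$. Since $-\iota_vD\eps^i=v^i-v^aD_aX^i$, we obtain the full rule (\ref{rule}). The solution depends on $y$ only through $X-y$ and the arguments of the background fields. For constant $v^i$ the parameters are therefore $f^i=v^i$ and $\alpha=\chi=0$, which is (iv).

Finally, take the commutator of two transformations and subtract the transformation with the commutator parameters. The result leaves $G$ and $B$ fixed, so it is a substitution. It changes $(V,\cA)$ by a gauge transformation with parameter in $R$, because (\ref{geom}) and the shifts of $\cA$ close up to such transformations. By (\ref{split}), this parameter is the sum of a $z$-independent $\chi_0$ and an element $\chi'$ of $I$. If we subtract the world-volume gauge transformation $\chi_0$ from the substitution, what is left is undone by $\chi'$. By the uniqueness of $(f,\alpha,\chi)$ shown in section 4, it vanishes. The transformations therefore close up to $U(N)$ gauge transformations, and (ii) is proved.

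\section{Discussion}

The symmetrized trace respects RR gauge invariance exactly, but it respects the other two local symmetries only in the Poisson bracket approximation. The action (\ref{action}), with the recursion (\ref{rec}), respects all three. By (\ref{diff}), the added terms leave the couplings to closed RR potentials, and hence the brane charges, unchanged. In flat space with $B=0$, Killing vectors leave the background fixed. The rule (\ref{rule}) then realizes the Poincar\'e algebra on the matrices, up to $U(N)$ gauge transformations, to all orders and for every $p$. The existence of such a rule was left open for D0-branes in~\cite{bklv}.

All our statements concern formal series, and we have not studied their convergence. We used the cyclicity of the trace, so $N$ must be finite. The completion need not be unique, since separately invariant terms can be added and the fields can be redefined, and we have not compared it with disk amplitudes. We have also not included the Born-Infeld term, the anomalous curvature couplings or the Romans mass.

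\end{document}
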